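\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Pattern-Avoiding Superpatterns and Universal Posets\\ for Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $321$-avoiding permutations of length $n$ all occur in a single $321$-avoiding permutation of length $n^2$. We show that no polynomial bound of this kind holds for any longer decreasing pattern: a superpattern that stays in the class must have exponential length. Moreover, a superpattern for the $4321$-avoiding permutations that avoids any fixed pattern at all has length $n^{\Omega(\log n/\log\log n)}$. For $k\ge3$, the smallest poset of width $k$ containing all $n$-element posets of width $k$ has size $2^{\Theta(kn)}$. We also prove that comparability labels for width $k$ need $\Omega(k\log(n/k)/\log\log(n/k))$ bits. Thus vector clocks are nearly optimal, even against arbitrary timestamps computed off-line, although for fixed $k$ they can be shortened to $(k-1+o(1))\log n$ bits.
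\end{abstract}

\section{Introduction}

The \emph{faithful universality problem} asks for the smallest member of a class of structures that contains every $n$-element member of the same class. A permutation containing all length-$n$ members of a class is a \emph{superpattern} for the class. It is \emph{faithful} (or \emph{proper}) if it belongs to the class itself. Without this requirement every permutation class has superpatterns of quadratic length~\cite{Mil,EV}. With it, polynomial bounds are known in special cases. Albert \emph{et al.} found optimal faithful superpatterns, of length $\Theta(n\log n)$, for the layered permutations~\cite{AEPV}. Atminas \emph{et al.} constructed faithful superpatterns of length $n^2$ for the $321$-avoiding permutations~\cite{AKLV}, and Alecu \emph{et al.} showed that the exponent $2$ cannot be lowered~\cite{ALM}. To our knowledge it has remained open whether polynomial length suffices for $4321$, or for any longer decreasing pattern.

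For graphs, faithfulness is known to be expensive. Bergold \emph{et al.} proved that a planar graph containing all $n$-vertex planar graphs has exponential size~\cite{BILOSW}, and Bastide \emph{et al.} extended this to hosts that exclude any fixed minor~\cite{BEGHRW}. The second result suggests a more generous question for permutations: does every pattern-avoiding class have superpatterns of polynomial length that avoid \emph{some} fixed pattern?

In this paper we answer both questions in the negative, and we treat the corresponding problems for partial orders. Hamkins asked for the size of the smallest poset containing all $n$-element posets~\cite{Ham}. Counting gives the lower bound $2^{(1/4+o(1))n}$, and the upper bound has recently been reduced to $2^{(2/3+o(1))n}$~\cite{BGN} and then to $2^{(1/2+o(1))n}$~\cite{BGS}. If transitivity is dropped, so that one asks only for labels from which comparability can be decoded, the counting bound is attained~\cite{BEGS}. For posets of width $k$, chain partitions give labels of $k\log(n/k)+O(k)$ bits, whereas counting gives a lower bound of only $\Omega(k+\log n)$. Bonnet \emph{et al.} have shown that the counting bound can be far from the truth for specially constructed classes of graphs~\cite{BDSZZ}. We show that the same happens for posets of given width.

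\paragraph{New results.}
Writing $\delta_k$ for the decreasing permutation of length $k$, we prove that
\begin{itemize}\itemsep0pt
\item for each fixed $k\ge3$, the shortest faithful superpattern for the $\delta_{k+1}$-avoiding permutations has length $2^{\Theta(n)}$ (Theorem~\ref{thm:faithful});
\item for each fixed pattern $\pi$, every $\pi$-avoiding superpattern for the $4321$-avoiding permutations has length $n^{\Omega(\log n/\log\log n)}$ (Theorem~\ref{thm:any}), so only finitely many classes defined by one forbidden pattern can have polynomial faithful superpatterns;
\item for $3\le k\le n/36$, the smallest poset of width $k$ that is universal for width $k$ has size $2^{\Theta(kn)}$ (Theorem~\ref{thm:poset});
\item comparability labels for width $k$ need $\Omega(k\log(n/k)/\log\log(n/k))$ bits (Theorem~\ref{thm:labels}); and
\item for each fixed $k\ge3$, a set of $O(n^{k-1}\log^{k+1}n)$ points in $k$ dimensions, ordered by dominance, is universal for width $k$ (Theorem~\ref{thm:upper}).
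\end{itemize}
The first and third results are tight up to the constant in the exponent. The fourth falls short of the upper bound by a doubly logarithmic factor, and we have no matching bounds for the other two.

\paragraph{Application.}
The events of a computation with $k$ sequential processes form a poset of width at most $k$ under causality. Vector clocks~\cite{Fid,Mat} represent this order with $k$ counters per event. Charron-Bost proved that $k$ coordinates are necessary if timestamps are compared coordinatewise~\cite{CB}. Schwarz and Mattern pointed out that this does not bound the information in a timestamp, and asked for an information-theoretic bound~\cite{SM}. Baldoni and Melideo gave one for protocols that stamp events as they occur~\cite{BM}. Corollary~\ref{cor:clocks} gives a nearly tight bound that allows any comparison rule, and allows the timestamps to depend on the entire computation.

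\section{Preliminaries and notation}

\paragraph{Permutations and patterns.}
Logarithms are binary. We identify a permutation with its plot, or with any planar point set having the same horizontal and vertical orders. A permutation \emph{contains} $\pi$ if some subset of its points forms $\pi$, and otherwise \emph{avoids} it. Let $S_n(\pi)$ be the set of $\pi$-avoiding permutations of length $n$. An \emph{$S_n(\pi)$-superpattern} contains all of them. A permutation avoids $\delta_{k+1}$ exactly when it is a union of $k$ increasing sequences. Adding points at the upper right preserves this property, so an $S_n(\delta_{k+1})$-superpattern also contains all shorter $\delta_{k+1}$-avoiding permutations.

We use the theorem of Marcus and Tardos~\cite{MT}: for every $\pi$ there is a positive integer $c_\pi$ such that, for every $h$, any set of more than $c_\pi h$ cells of an $h\times h$ grid includes cells in distinct rows and columns that form $\pi$.

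\paragraph{Partial orders and labels.}
The \emph{width} of a poset is the size of its largest antichain. A poset of width at most $k$ can be partitioned into $k$ chains~\cite{Dil}, some of which may be empty. Let $\mathcal P(n,k)$ be the class of $n$-element posets of width at most $k$. A poset is \emph{universal} for this class if it contains each member as an induced subposet.

A \emph{labeling scheme} for $\mathcal P(n,k)$ assigns labels from a fixed set $\Lambda$ to the elements of each member, so that a fixed function of two labels tells whether the two elements are comparable. It uses $\log|\Lambda|$ bits. Every universal poset gives such a scheme. The \emph{vector clock} of an element lists, for each chain, the number of elements of that chain at or below it. Hence the $\binom{n+k}{k}$ vectors of $k$ nonnegative integers with sum at most $n$ form a universal poset under the coordinatewise, or \emph{dominance}, order.

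\paragraph{Random merges.}
Two of our lower bounds use the following way to interleave two sorted lists. Fix $d\ge1$ and put $b=4d$. An \emph{address} is a word of length $d$ over $\{0,\dots,b-1\}$, and addresses are ordered lexicographically. A \emph{random merge} is a linear order on a left copy and a right copy of the addresses, produced by a recursive procedure.

A call at level $\ell$ receives two words $u,v$ of length $\ell$. It merges the left addresses with prefix $u$ and the right addresses with prefix $v$. The initial call has level $0$, and a call at level $d$ puts its left address first. A call at level $\ell<d$ flips a fresh fair coin $c\in\{-1,+1\}$. For each digit $a$, it gives rank $a+c$ to the left block with prefix $ua$ and rank $a$ to the right block with prefix $va$. It orders the blocks by rank. If $1\le a\le b-2$, the left block $ua$ is merged recursively with the right block of equal rank. In any other tie the left block comes first.

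The result preserves the order of each copy. There are exactly $(b-2)^\ell$ calls at level $\ell$, and their prefixes are determined by the coins at smaller levels. For a call $(u,v)$ at level $\ell<d$ and any word $w$ of length $d-\ell$,
\begin{equation}\label{eq:coin}
\text{left $uw$ precedes right $vw$ if and only if the coin of this call is $-1$.}
\end{equation}
The next lemma shows that labels must pay separately for every level. Level-by-level arguments are familiar from distance labeling of trees~\cite{GPPR}; ours uses Shannon entropy $H$.

\begin{lemma}\label{lem:merge}
Let $(V,E)$ be a directed multigraph, with loops allowed, and give its edges independent random merges. Suppose that each pair $(i,x)$ of a vertex and an address receives a label from $\Lambda$, which may depend on all the coins. Suppose also that, for each edge $e$ from $i$ to $j$, the order of left $x$ and right $y$ in the merge of $e$ is determined by $e,x,y$ and the labels of $(i,x)$ and $(j,y)$. Then
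\[
\log|\Lambda|\ge \frac{d\,|E|}{2|V|}.
\]
\end{lemma}

\begin{proof}
Let $F_\ell$ be the list of all coins at levels less than $\ell$. For a word $w$, let $L_w$ be the list of labels of all pairs $(i,x)$ such that $x$ ends with $w$. Put
\[
\Phi_\ell=\sum_{|w|=d-\ell}H(L_w\mid F_\ell).
\]
Then $\Phi_0\le b^d|V|\log|\Lambda|$ and $\Phi_d\ge0$.

Let $\ell<d$ and $|w|=d-\ell$. By~\eqref{eq:coin}, $L_w$ and $F_\ell$ together determine all $|E|(b-2)^\ell$ coins at level $\ell$. Therefore
\[
H(L_w\mid F_\ell)=|E|(b-2)^\ell+H(L_w\mid F_{\ell+1}).
\]
For $|w'|=d-\ell-1$, the list $L_{w'}$ consists of the $b$ lists $L_{aw'}$, so
$H(L_{w'}\mid F_{\ell+1})\le\sum_a H(L_{aw'}\mid F_{\ell+1})$. Summing gives
\[
\Phi_\ell-\Phi_{\ell+1}\ge |E|\,b^d(1-2/b)^\ell\ge |E|\,b^d/2,
\]
because $(1-2/b)^\ell\ge1-\ell/(2d)$. Adding these inequalities for $0\le\ell<d$ proves the lemma.
\end{proof}

\section{Superpatterns}

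\paragraph{Three-diagonal layouts.}
Divide the plane into columns and rows, and fix a positive integer $s$, the \emph{offset}. In column $t$, let $A_t$, $B_t$ and $C_t$ be the cells in rows $t-s$, $t$ and $t+s$. A \emph{layout} places an increasing sequence of points in each of finitely many of these cells. The sequences of one column may be interleaved horizontally in any way. Independently, those of one row may be interleaved vertically in any way. The points of all the $A$ cells form an increasing sequence, and the same holds for $B$ and $C$. Thus every layout avoids $4321$.

Both proofs in this section start from one point of an embedded layout. Using only the superpattern and a small amount of advice, they locate other parts of the layout accurately enough to read off how those parts are interleaved.

\paragraph{Superpatterns in the same class.}
Here almost no advice is needed, because the layout forces its own partition into increasing sequences.

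\begin{theorem}\label{thm:faithful}
Let $k\ge3$ and $n\ge k+7$. The minimum length $N$ of a $\delta_{k+1}$-avoiding $S_n(\delta_{k+1})$-superpattern satisfies
\[
k^{-3}\,2^{\lfloor(n-k-7)/18\rfloor}\le N\le nk^{2n}.
\]
\end{theorem}

\begin{proof}
A union of $k$ increasing sequences is determined by the sequence to which each position and each value belongs. Hence $|S_n(\delta_{k+1})|\le k^{2n}$. Placing all these permutations one after another along an increasing diagonal gives the upper bound.

For the lower bound, let $m=\lfloor(n-k-7)/18\rfloor$. Use offset $3$, and put two points in each of the cells
\[
A_1,\dots,A_{3m+2},\qquad B_0,\dots,B_{3m},\qquad C_{-2},\dots,C_{3m-1}.
\]
Impose the following conditions whenever the cells named are occupied:
\begin{enumerate}\itemsep0pt
\item The points of $B_{3t}$ lie horizontally between those of $A_{3t}$, and between those of $C_{3t}$.
\item The points of $C_{3t}$ lie vertically between those of $B_{3t+3}$.
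\item For $0\le t<m$, the points of $A_{3t+3}$ lie both above or both below those of $B_{3t}$, according to a bit $\beta_t$.
\end{enumerate}
Add a decreasing sequence of $k-3$ points above and to the left of the layout. For each of the $2^m$ choices of bits, this gives a $\delta_{k+1}$-avoiding permutation of length $18m+k+7\le n$.

Let $\sigma$ be a faithful superpattern of length $N$. Fix a coloring of $\sigma$ with $k$ colors in which each color class is increasing, and consider a copy of one of our permutations. The added points take $k-3$ distinct colors that cannot occur in the layout, so the layout uses at most three colors.

For $0\le j\le3m$, choosing one point from each of $C_{j-2}\cup C_{j-1}$, $B_j$ and $A_{j+1}\cup A_{j+2}$ always gives a decreasing triple. These three sets are therefore monochromatic, with distinct colors. The first and third sets overlap for consecutive $j$. It follows that all $A$ cells have one color, all $C$ cells another, and all $B$ cells the third.

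A \emph{pointer} for a cell is a point of $\sigma$, of the cell's color, lying weakly between the cell's two points. Since the color class is increasing, it does not matter in which coordinate this is tested. Given a pointer for $B_{3t}$, take the last point to its left that has the color of the $A$ cells. By condition~1, this is a pointer for $A_{3t}$. A pointer for $C_{3t}$ is found in the same way. Given a pointer for $C_{3t}$, the highest point below it with the color of the $B$ cells is a pointer for $B_{3t+3}$, by condition~2.

Thus the three colors and the first point of $B_0$ determine pointers for $B_{3t}$ and $A_{3t+3}$ for all $0\le t<m$. Comparing their heights reveals $\beta_t$. Hence $k^3N\ge2^m$.
\end{proof}

\paragraph{Superpatterns avoiding an arbitrary pattern.}
Now let $\sigma$ be any $\pi$-avoiding permutation of length $N\ge2$. We no longer have color classes to follow, and we obtain a substitute from the Marcus--Tardos theorem. Put $c=c_\pi$ and $h=\lceil\log N\rceil$, and give the points of $\sigma$ integer coordinates in $[0,2^h)$. The \emph{horizontal span} of a point set is the smallest interval containing its $x$-coordinates, and the \emph{vertical span} is defined likewise.

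\begin{lemma}\label{lem:transfer}
For each integer $z\in[0,2^h)$ there is a list $Y(z)$ of at most $h$ integers with the following property. Every set $Q$ of at least $2^{c+1}$ points of $\sigma$ has a horizontally consecutive subset $Q'$, with $|Q'|\ge|Q|/2^{c+1}$, such that $Y(z)$ meets the vertical span of $Q$ for every integer $z$ in the horizontal span of $Q'$. The same holds with the axes exchanged.
\end{lemma}

\begin{proof}
Repeatedly halving $[0,2^h)$ gives the \emph{dyadic} intervals. On the way down to $z$ we discard $h$ disjoint halves, which we call the \emph{shells} of $z$. Call an interval of heights, with integer endpoints, \emph{rich} if the points of $\sigma$ at those heights have $x$-coordinates in at least $c+1$ shells.

Suppose there were $h$ disjoint rich intervals. Together with the shells, they would form an $h\times h$ grid with more than $ch$ nonempty cells, and $\sigma$ would contain $\pi$. So there are no such intervals. Consequently fewer than $h$ integers meet all rich intervals: repeatedly choose the lowest upper endpoint of a rich interval not yet met. Let $Y(z)$ list these integers.

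Given $Q$, take the smallest dyadic interval containing its $x$-coordinates. Both halves contain points of $Q$. Keep the points in a half containing at least half of them, and repeat with the points kept, for a total of $c+1$ rounds. At least two points are present before each round. Let $Q'$ be the final set. An integer $z$ in its horizontal span lies in every half that we kept, so the $c+1$ discarded halves are distinct shells of $z$. Each contains a point of $Q$. Thus the vertical span of $Q$ is rich, and $Y(z)$ meets it. The argument is symmetric in the axes.
\end{proof}

Put $q=2^{c+2}$. For parameters $T\ge2$ and $d\ge1$, let $L=2q^{3T}$. We define a random layout with offset $1$ on the cells $A_t,B_t,C_t$ for $1\le t\le T$. Each cell contains one \emph{run} of $L$ points for each address. The points of a run have \emph{indices} $1,\dots,L$, and each cell is increasing in the order by address and then by index.

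In column $t$, order the points horizontally by address and then by index, breaking ties among the three cells in a fixed way. In row $t$, order the points of $B_t$ and $C_{t-1}$ vertically in the same manner, omitting unoccupied cells. The runs of these two cells with a common address form a \emph{group}. Finally, for $1\le t<T$, interleave the runs of $A_{t+1}$ with the groups of row $t$ by an independent random merge. The runs play the part of the left addresses, the groups that of the right addresses, and each run or group is kept together. The layout has $3TL(4d)^d$ points.

\begin{lemma}\label{lem:wire}
If $\sigma$ contains every outcome of this random layout, then
\[
\log N+3T\log h\ge d(T-1)/2.
\]
\end{lemma}

\begin{proof}
Fix a copy in $\sigma$ of each outcome. We will label the addresses so that Lemma~\ref{lem:merge} applies. Fix an outcome and an address, and list the runs with that address as $R_1,\dots,R_{3T}$, in the order of the cells
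\[
B_1,A_1,C_1,\ B_2,A_2,C_2,\ \dots,\ B_T,A_T,C_T.
\]
The \emph{input axis} of a $B$ run is vertical, and that of an $A$ or $C$ run is horizontal. The other axis is the \emph{output axis}.

For an interval $I$ of indices, let $R[I]$ be the corresponding part of a run $R$. A \emph{column pointer} for $I$ in column $t$ is an integer in the horizontal span of the points of that column with our address and with indices in $I$. A \emph{row pointer} is defined in the same way, using the vertical span and only the $B$ and $C$ runs. A pointer for $I$ is also a pointer for every interval containing $I$. Moreover, if $I^\circ$ is $I$ with its two endpoints deleted, then a pointer for $I^\circ$ lies in the span of $R[I]$ for each individual run $R$ used in its definition. This is because the runs are interleaved by index.

We choose intervals $I_0\subset I_1\subset\dots\subset I_{3T}$ with $|I_j|\ge2q^j$, working backwards from $I_{3T}=\{1,\dots,L\}$. Given $I_j$ with $j\ge1$, apply Lemma~\ref{lem:transfer} to $R_j[I_j]$, from the input axis of $R_j$ to its output axis. As $R_j$ is increasing, the resulting subset is $R_j[J]$ for an interval $J\subset I_j$ with $|J|\ge4q^{j-1}$. Set $I_{j-1}=J^\circ$, so that $|I_{j-1}|\ge2q^{j-1}$. From any pointer for $I_{j-1}$ on the input side of $R_j$, one of at most $h$ list entries now lies in the output span of $R_j[I_j]$.

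Start with the height of a point of $R_1[I_0]$, a pointer in row $1$, and process the runs in order:
\begin{itemize}\itemsep0pt
\item the run in $B_t$ turns the pointer in row $t$ into a pointer in column $t$;
\item the run in $A_t$ turns that column pointer into a height in the run's own vertical span;
\item the run in $C_t$ turns the same column pointer into a pointer in row $t+1$.
\end{itemize}
After step $j$, all row and column pointers obtained so far are pointers for $I_j$. Hence every step has a valid input.

Label the address by the initial height and the $3T$ positions chosen in the lists. There are at most $Nh^{3T}$ labels. Since the lists depend only on $\sigma$, the label determines a height in the span of each $A$ run, and of each group, with this address. Within a row these runs and groups have disjoint spans. The labels of $x$ and $y$ therefore determine the order of left $x$ and right $y$ in each of the $T-1$ merges. Now apply Lemma~\ref{lem:merge} to one vertex with $T-1$ loops.
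\end{proof}

\begin{theorem}\label{thm:any}
For every fixed $\pi$, every $\pi$-avoiding $S_n(4321)$-superpattern has length $n^{\Omega(\log n/\log\log n)}$.
\end{theorem}

\begin{proof}
Let $n$ be large and let $N$ be the length of the superpattern. Choose $T$ and $d$ as large as possible subject to $6Tq^{3T}\le\sqrt n$ and $(4d)^d\le\sqrt n$. Then $T=\Theta(\log n)$ and $d=\Theta(\log n/\log\log n)$. Every outcome of the layout avoids $4321$ and has at most $n$ points, so Lemma~\ref{lem:wire} applies.

If $\log N>\log^2n$, there is nothing to prove. Otherwise $\log h=O(\log\log n)=o(d)$, and the lemma gives $\log N\ge(1/2-o(1))dT=\Omega(\log^2n/\log\log n)$.
\end{proof}

\begin{corollary}\label{cor:ten}
If $\pi$ contains $1234$ or $4321$, then the $\pi$-avoiding permutations have no faithful superpatterns of polynomial length. In particular, this holds for every $\pi$ of length at least ten.
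\end{corollary}

\begin{proof}
By reflection we may assume that $\pi$ contains $4321$. Then $S_n(4321)\subset S_n(\pi)$, and Theorem~\ref{thm:any} applies. Every permutation of length ten has a monotone subsequence of length four~\cite{ES}.
\end{proof}

\section{Partial orders}

\subsection{Hosts of the same width}

In a general poset, one pair of elements can take part in many independent comparisons. This lets the argument of Theorem~\ref{thm:faithful} recover $\Omega(k)$ bits per element.

\begin{theorem}\label{thm:poset}
Let $k\ge3$ and $n\ge4k+4$. The minimum size $N$ of a universal poset for $\mathcal P(n,k)$ that has width at most $k$ satisfies
\[
2^{(k-2)n/2-3k^2}\le N\le n(n+1)^k4^{(k-1)n}.
\]
In particular, $N=2^{\Theta(kn)}$ for $n\ge36k$.
\end{theorem}

\begin{proof}
There are at most $(n+1)^k$ choices of chain sizes $n_1,\dots,n_k$. The relations from chain $i$ to chain $j$ are described by a monotone lattice path, with at most $2^{n_i+n_j}$ possibilities. Multiplying over ordered pairs gives at most $(n+1)^k4^{(k-1)n}$ posets. Stacking them, each entirely below the next, proves the upper bound.

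For the lower bound, let $m=\lfloor n/2\rfloor$. For $0\le i<m$ take a \emph{gate} consisting of two elements $i^-<i^+$. If $n$ is odd, add a greatest element. All relations between gates go from the smaller index to the larger, and each pair $i<j$ has one of four types:
\begin{itemize}\itemsep0pt
\item \emph{empty}: there are no relations;
\item \emph{full}: all four relations hold;
\item \emph{lower link}: only $i^-<j^-$ and $i^-<j^+$ hold;
\item \emph{upper link}: only $i^-<j^+$ and $i^+<j^+$ hold.
\end{itemize}
The pair is empty if $j-i<k$, and full if $j-i=k$ or $j-i\ge2k$. Any choice for the other pairs gives a poset. Indeed, each type is transitive on its two gates, and two consecutive relations through three gates span a distance of at least $2k$. The residue classes of indices modulo $k$ are chains, so the width is at most $k$.

The pairs at distance $k+1$ form $k+1$ paths on the gates. Adding the pairs $(i,i+k+2)$ for $0\le i<k$ joins these paths into a spanning tree. All its edges have distance strictly between $k$ and $2k$. Root the tree at gate $0$. Make a tree edge $i<j$ a lower link if $j$ is the parent, and an upper link if $i$ is the parent. Every remaining pair at distance strictly between $k$ and $2k$ is freely chosen to be empty or full. The number of free pairs is
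\[
F=\sum_{g=k+2}^{2k-1}(m-g)-k\ \ge\ (k-2)(m-2k)-k\ \ge\ (k-2)n/2-2k^2.
\]

Fix a partition of the host into $k$ chains, and consider a copy of one of these $2^F$ posets. Elements from distinct gates among any $k$ consecutive gates are incomparable. Hence each gate lies in a single host chain, and any $k$ consecutive gates use all the chains. The assignment of gates to chains therefore has period $k$, and has at most $k!$ possibilities.

A \emph{pointer} for gate $i$ is an element $z_i$ of its host chain with $i^-\le z_i\le i^+$. Suppose that $i<j$ is a lower link and that we know $z_j$. Then $i^-\le z_j$, while $i^+\not\le z_j$ because $i^+\not\le j^+$. So the greatest element below $z_j$ in the chain of gate $i$ is a pointer for $i$. Dually, across an upper link, the least element above $z_i$ in the chain of gate $j$ is a pointer for $j$.

The chain assignment and the element $0^-$ thus determine pointers for all gates. For a free pair $i<j$, we have $z_i\le z_j$ exactly when the pair is full. Hence $k!\,N\ge2^F$, and the bound follows from $\log k!\le k^2$.
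\end{proof}

\subsection{Labels and timestamps}

We now place no restriction on the host, and do not even require the decoded relation to be transitive on the set of labels.

\begin{theorem}\label{thm:labels}
Let $k\ge2$ and $d\ge1$, with $k(4d)^d\le n$. Every labeling scheme for $\mathcal P(n,k)$ uses at least $\lfloor k/2\rfloor d/4$ bits. Consequently, for $n\ge4k$, it uses
\[
\Omega\!\left(\frac{k\log(n/k)}{\log\log(n/k)}\right)
\]
bits.
\end{theorem}

\begin{proof}
Let $p=\lfloor k/2\rfloor$. Take $p$ left chains and $p$ right chains, each a copy of the ordered set of addresses. For each left chain $i$ and right chain $j$, choose an independent random merge. Put element $x$ of chain $i$ below element $y$ of chain $j$ when $x$ precedes $y$ in that merge, and add no other relations between chains. Since a merge preserves both orders, this is a poset of width at most $2p$. Pad it to $n$ elements with a chain above everything.

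A labeling scheme satisfies the hypothesis of Lemma~\ref{lem:merge} for the complete bipartite graph with $2p$ vertices and $p^2$ edges. It therefore uses at least $pd/4$ bits. The second statement follows by taking $d$ as large as possible.
\end{proof}

In the usual message-passing model, an event is internal, sends one message, or receives one message. Causality is the order generated by the order of each process and by each send preceding its receipt.

\begin{corollary}\label{cor:clocks}
For $k\ge2$ and $n\ge4k^2$, timestamps that determine causality in all computations with $k$ processes and at most $n$ events need $\Omega(k\log(n/k^2)/\log\log(n/k^2))$ bits, even when they are computed off-line.
\end{corollary}

\begin{proof}
Make each of the $2p$ chains above a process, and each element an internal event. Just after each left element, send one message to every right process that has an element above it. Deliver the message just before the first such element. Left processes only send and right processes only receive, so causality on the internal events is exactly the poset. There are at most $(2p+2p^2)(4d)^d\le k^2(4d)^d$ events, and the same application of Lemma~\ref{lem:merge} gives $pd/4$ bits.
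\end{proof}

\subsection{Universal point sets}

For fixed $k$, vector clocks form a universal set of $\Theta(n^k)$ points. We save almost a factor of $n$ by confining two coordinates of every element to a few diagonals. Bannister, Devanny and Eppstein used order-preserving shifts in this way for width two, with $O(\sqrt n)$ diagonals~\cite{BDE}. Our shifts are those of the standard compaction on a butterfly-like network (see~\cite{Goo}). They are spread over many levels, much as changes are spread over a sequence of search trees in labeling schemes for planar graphs~\cite{DEGJMM}.

\begin{lemma}\label{lem:shift}
For $n\ge2$ there are an integer $M=O(n\log n)$ and a set $D$ of $O(\log^2n)$ integers with the following property. Let $V_0,\dots,V_n$ be subsets of a linearly ordered $n$-element set, with $\sum_t|V_t|\le2n$. Then the pairs $(t,x)$ with $x\in V_t$ can be given values $g(t,x)\in\{1,\dots,M\}$, strictly increasing in lexicographic order, so that $g(t,x)-g(t-1,x)\in D$ whenever $x\in V_{t-1}\cap V_t$.
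\end{lemma}

\begin{proof}
Let $r=\lceil\log n\rceil$, and let $\rho_S(x)$ be the number of elements of $S$ before $x$. If $S\subset S'$, then $\Delta=\rho_{S'}-\rho_S$ is nondecreasing on $S$, with values in $[0,2^r)$. The maps
\[
x\mapsto\rho_S(x)+2^j\lfloor\Delta(x)/2^j\rfloor,\qquad j=0,\dots,r,
\]
are therefore strictly increasing on $S$. They pass from $\rho_{S'}$ to $\rho_S$, their values lie in $[0,|S'|)$, and each step changes a value by zero or by a power of two.

Divide the levels $t$ into \emph{epochs} of $2r+1$ consecutive levels, the last possibly shorter. Let $S_e$ be the union of the sets $V_t$ in epoch $e$, and let it be empty if there is no such epoch. Over the levels of epoch $e$, use maps $f_t$ on $S_e$ that pass from $\rho_{S_{e-1}\cup S_e}$ to $\rho_{S_e}$ and then, by the reverse procedure, to $\rho_{S_e\cup S_{e+1}}$. The maps on the two sides of an epoch boundary agree on their common domain.

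For $t$ in epoch $e$, let $W_t$ be the least of $1,2,4,\dots$ that is at least $|S_{e-1}\cup S_e\cup S_{e+1}|$. Define
\[
g(t,x)=1+f_t(x)+\sum_{t'<t}W_{t'}.
\]
This is strictly increasing. Since $\sum_e|S_e|\le2n$, its values are at most $M=14n(2r+1)$. The required differences have the form $2^i$ or $2^i\pm2^j$ with $0\le i,j\le r$, and we let $D$ consist of these numbers.
\end{proof}

\begin{theorem}\label{thm:upper}
For each fixed $k\ge3$, there is a set of $O(n^{k-1}\log^{k+1}n)$ points in $\mathbb Z^k$ whose dominance order is universal for $\mathcal P(n,k)$.
\end{theorem}

\begin{proof}
Read coordinate indices modulo $k$. Take the points $z\in\{0,\dots,M\}^k$ such that $z_i-z_{i-1}\in D$ for some $i$. There are at most $k|D|(M+1)^{k-1}$ of them.

Partition a given $P\in\mathcal P(n,k)$ into chains $P_1,\dots,P_k$. The \emph{parent} of $x\in P_i$ is the greatest element of $P_{i-1}$ below $x$, if there is one. This defines a forest. Let $t(x)$ be the depth of $x$, with roots at depth $1$. Order all elements by a preorder traversal that visits siblings, and also roots from a common chain, in chain order.

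If $x<y$ lie in one chain and $x$ has a parent, then $y$ has a parent that is at least as large. Induction on depth gives two consequences. First, $t(x)\le t(y)$. Second, if the depths are equal, the whole subtree of $x$ precedes $y$ in preorder.

Apply Lemma~\ref{lem:shift} to the preorder and the sets $V_t=\{x:t(x)\in\{t,t+1\}\}$. On $P_i\cup P_{i+1}$ define
\[
\varphi_i(x)=g(t(x),x)\quad(x\in P_i),\qquad
\varphi_i(y)=g(t(y)-1,y)\quad(y\in P_{i+1}).
\]
This map is injective and increases along each of the two chains. We claim that, for $x\in P_i$ and $y\in P_{i+1}$, we have $\varphi_i(x)<\varphi_i(y)$ exactly when $x<y$. If $y$ has no parent, both statements are false. Otherwise let $p$ be its parent. If $x\le p$, then $\varphi_i(x)\le\varphi_i(p)<\varphi_i(y)$. If $x>p$, then either $t(x)>t(p)$, or the depths are equal and $y$ precedes $x$ in preorder. In both cases $\varphi_i(y)<\varphi_i(x)$. This proves the claim, and shows that $\varphi_i$ is order-preserving.

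Extend $\varphi_i$ to $P$ by giving $z$ the greatest value of an element of $P_i\cup P_{i+1}$ at or below $z$, or $0$ if there is none. The extension is order-preserving. Conversely, suppose that $x\in P_i$ and $\varphi_i(x)\le\varphi_i(z)$. Then some $y\le z$ in $P_i\cup P_{i+1}$ has $\varphi_i(x)\le\varphi_i(y)$, and so $x\le y\le z$. Thus $(\varphi_1,\dots,\varphi_k)$ embeds $P$ in the dominance order. Its image lies in our point set, since $\varphi_i(x)-\varphi_{i-1}(x)\in D$ for every $x\in P_i$.
\end{proof}

\section{Conclusion}

We have shown that polynomial faithful universality ends at width two, both for permutations and for partial orders. From width three on, listing all members of the class one after another is optimal up to the constant in the exponent. For permutations, polynomial length cannot be restored by moving to any larger pattern-avoiding class. The entropy argument behind this result also shows that vector clocks are optimal to within a doubly logarithmic factor.

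The following questions remain open.
\begin{itemize}
\item Corollary~\ref{cor:ten} leaves finitely many patterns $\pi$. For which of them do the $\pi$-avoiding permutations have polynomial faithful superpatterns?
\item Is the bound of Theorem~\ref{thm:any} close to the truth for some $\pi$, or is the length always exponential?
\item Can the doubly logarithmic factor be removed from Theorem~\ref{thm:labels}? For fixed $k$ that theorem does not exclude universal posets of size $n^{1+o(1)}$. Is the exponent $k-1$ of Theorem~\ref{thm:upper} optimal?
\end{itemize}

\end{document}
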